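\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rank}\,}
\newcommand{\Co}{\mathrm{Co}_0}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Heterotic strings with sixteen supercharges]{Leech cusps and classification of heterotic strings with sixteen supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

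\begin{abstract}
We classify the perturbative heterotic string vacua with sixteen supercharges in four or more dimensions, in the vertex operator algebra formulation in which the commutant of the abelian currents is strongly regular.
Every such vacuum is an orbifold of a Narain model by a commuting pair of automorphisms of the Leech lattice vertex operator algebra.
As applications, we prove that there are exactly $42$ families in five dimensions, and that the rank of the gauge group can be lowered only by $8$, $12$, $14$, $16$, $18$, $20$ or $22$.
\end{abstract}
\maketitle

\section{Introduction}

In 1995, Chaudhuri, Hockney and Lykken \cite{CHL} discovered that the toroidal, or Narain, compactifications are not the only heterotic vacua with sixteen supercharges.
In their four-dimensional models, the rank of the gauge group is lowered by $8$, $12$, $14$, $16$, $18$, $20$ or $22$ (see \cite[(1)]{CP}).
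Chaudhuri and Polchinski \cite{CP} realized the first member of this series as an orbifold of a Narain model.
They left open which other moduli spaces exist, and whether the four-dimensional solutions of small rank are orbifolds at all.
In dimension $D\ge6$, the problem can be reduced to the classification of holomorphic vertex operator algebras (VOAs) of central charge $24$ (see \cite{FP,Ho}).
For $D=4,5$, this reduction is not available.
Many orbifolds have been constructed from automorphisms of K3 lattices and of the Leech lattice \cite{CL,PV,AAFNZ}, and the recent articles \cite{AAFMNZ,PT} study four-dimensional models of rank zero systematically.
These works start from orbifolds of a prescribed kind and do not show that every vacuum is obtained.
Even the congruence of the rank with $D$ modulo $2$ is recorded in \cite{AAFNZ} as an empirical observation.

In this article, we prove completeness for $D\ge4$.
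We describe a family of vacua by a triple $(C,L,\iota)$.
Here $L$ is an even lattice of signature $(r,10-D)$, where $r$ is the rank of the gauge group, $C$ is the commutant of the abelian currents, and $\iota$ glues $C$ to $L$.
The VOA $C$ is strongly regular, its irreducible modules are simple currents, $C_1=0$, and its central charge is the rank reduction $c=26-D-r$.
We call such a triple a \emph{heterotic family}; see Section \ref{S:het} for the precise definition.
As in the classification at central charge $24$, strong regularity is a hypothesis.

Let us explain the method for $D=4$.
We first replace $L$ by a lattice $M$ of signature $(r+4,2)$ with the same discriminant form.
Every isotropic plane $I$ of $M$ determines a holomorphic VOA $V(I)$ of central charge $24$, together with a commuting pair of automorphisms from which $C$ can be recovered.
The task is to find $I$ such that $V(I)$ is the Leech lattice VOA $V_\Lambda$.
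The characters of $C$ are the input of a Borcherds product $\Psi$, and the condition $C_1=0$ says exactly that $\Psi$ has singular weight.
Hence $\Psi$ is not a cusp form.
On the other hand, $\Psi$ vanishes at the cusp $I$ whenever $V(I)_1$ is non-abelian.
This produces the required plane.

For a finite abelian subgroup $G$ of $\Aut(V_\Lambda)$, let $\Lambda^G$ be the sublattice fixed by the image of $G$ in the Conway group $\Co=O(\Lambda)$, and let $\Lambda_G$ be its orthogonal complement.
Set $C_G=(V_{\Lambda_G})^G$.
Our main results are the following:

\begin{theorem}\label{T:main}
Let $(C,L,\iota)$ be a heterotic family in dimension $D\ge4$.
Then there is a finite abelian subgroup $G$ of $\Aut(V_\Lambda)$, generated by two elements, such that $C\cong C_G$ and the family is a $G$-orbifold of the Narain family.
If $D\ge5$, then $G$ can be chosen to be cyclic.

Conversely, if a finite abelian subgroup $G$ of $\Aut(V_\Lambda)$ is generated by two elements and $\rank\Lambda^G\ge2$, then $C_G$ occurs in a four-dimensional heterotic family.
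In each dimension $D\ge4$, there are only finitely many heterotic families up to isomorphism.
\end{theorem}

\begin{theorem}\label{T:five}
There are exactly $42$ five-dimensional heterotic families up to isomorphism.
They are in bijection with the conjugacy classes of $g\in\Co$ with $\rank\Lambda^g\ge4$.
The family corresponding to $g$ has $C\cong (V_{\Lambda_g})^{\hat g}$, where $\hat g$ is a lift of $g$, and $r=\rank\Lambda^g-3$.
\end{theorem}

\begin{corollary}\label{C:rank}
For a heterotic family in dimension $D\ge4$, we have $$c\in\{0,8,12,14,16,18,20,22\};$$ in particular, $r\equiv D\pmod 2$.
The ranks that occur are exactly $0,2,4,6,8,10,14,22$ for $D=4$, and $1,3,5,7,9,13,21$ for $D=5$.
\end{corollary}

Thus the rank reductions found in \cite{CHL} are the only ones, and there is no five-dimensional heterotic family of rank zero.
The classes in Theorem \ref{T:five} are those which label the CHL models of Persson and Volpato \cite{PV}.
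For $D=4$, the list in Theorem \ref{T:main} is complete but may contain repetitions; we do not determine the exact number of families.

Several ingredients come from earlier work.
H\"ohn \cite{Ho} described the commutants in holomorphic VOAs of central charge $24$ as cyclic orbifolds of coinvariant lattices of $\Lambda$, and the corresponding problem for larger central charge is discussed in \cite{MR}.
Recovering a VOA from the dual automorphism of an extension, so that uniqueness becomes a question about conjugacy classes, is the reverse orbifold construction of Lam and Shimakura \cite{LS} (see also \cite{EMS}).
Weyl vectors were used to reach $V_\Lambda$ in \cite{MS}.
Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW} related the cusps of eleven reflective products of singular weight to Schellekens' list, and Wang and Williams \cite{WW} studied the singular products attached to elements of $\Co$.
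Our argument needs neither a classification of such products nor Schellekens' list.

\medskip

This article is arranged as follows.
In Section 2, we recall the results on VOAs and modular forms that we need, and define heterotic families.
In Section 3, we attach holomorphic VOAs to cusps and construct a triple from each group $G$.
In Section 4, we prove that Leech cusps exist, and deduce Theorem \ref{T:main} and Corollary \ref{C:rank}.
In Section 5, we compare different Leech cusps of a Lorentzian lattice and prove Theorem \ref{T:five}.

\begin{center}
{\bf Notations}
\begin{small}
\begin{longtable}{ll}
$(\cdot|\cdot)$& the bilinear form of a lattice.\\
$A(C)$, $Q$, $b$& the fusion group of $C$, its quadratic form and its bilinear form.\\
$C_H$& the simple current extension of $C$ by an isotropic subgroup $H$.\\
$\e(x)$& $\exp(2\pi\sqrt{-1}x)$.\\
$\hat H$& the character group of a finite abelian group $H$.\\
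$L^*$& the dual of a lattice $L$.\\
$\pi_\lambda$& the Fock module of charge $\lambda$ over a Heisenberg VOA.\\
$\sigma_x$& the automorphism $\exp(-2\pi\sqrt{-1}x_{(0)})$, for $x$ of weight one.\\
$U$& the even unimodular lattice of signature $(1,1)$.\\
$V_K$& the lattice VOA of a positive-definite even lattice $K$.\\
\end{longtable}
\end{small}
\end{center}

\section{Preliminary}

In this section, we collect the known results that will be used, and fix the objects to be classified.

\subsection{Pointed VOAs}
By a \emph{strongly regular} VOA, we mean a rational, $C_2$-cofinite, self-dual VOA of CFT-type.
We call such a VOA $C$ \emph{pointed} if every irreducible module is a simple current, and every irreducible module other than $C$ has positive lowest weight.
Lattice VOAs and tensor products of pointed VOAs are pointed.

\begin{proposition}[{\cite[Sections 3 and 4]{EMS}, \cite[Proposition 5.3]{DMa}}]\label{P:EMS}
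Let $C$ be a pointed VOA of central charge $c$.
\begin{enumerate}[{\rm (1)}]
\item The irreducible modules $C(a)$ form a finite abelian group $A=A(C)$ under fusion, and their lowest weights define a non-degenerate quadratic form $Q:A\to\Q/\Z$.
The number $c$ is an integer, congruent modulo $8$ to the signature of $(A,Q)$.
\item Let $\chi_a$ be the character of $C(a)$.
Then $(\eta^c\chi_a)_{a\in A}$ is a weakly holomorphic modular form of weight $c/2$ for the Weil representation of $(A,Q)$.
\item If $H$ is a subgroup of $A$ with $Q(H)=0$, then $C_H=\bigoplus_{a\in H}C(a)$ has a simple VOA structure extending $C$, unique up to isomorphism over $C$.
It is pointed with $A(C_H)=H^\perp/H$, and its irreducible modules are $\bigoplus_{a\in H}C(x+a)$, $x\in H^\perp$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem 3]{DMb}}]\label{P:DM}
Let $V$ be a strongly regular holomorphic VOA of central charge $24$.
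Then $V_1=0$, or $V_1$ is semisimple, or $V\cong V_\Lambda$.
\end{proposition}

Let $K$ be a positive-definite even lattice without vectors of norm $2$.
Then $(V_K)_1=K\otimes\C$, and $\Aut(V_K)$ is an extension of $O(K)$ by the torus $T_K=\{\sigma_x\mid x\in K\otimes\C\}$ (\cite{DN}).
A preimage of $g\in O(K)$ is called a \emph{lift} of $g$.

\begin{lemma}\label{L:lift}
If $g\in O(K)$ fixes no non-zero vector, then all lifts of $g$ are conjugate under $T_K$ and have the same order as $g$.
\end{lemma}
\begin{proof}
We have $\sigma_x\hat g\sigma_x^{-1}=\sigma_{(1-g)x}\hat g$, and $1-g$ is invertible on $K\otimes\C$.
This proves the first assertion.
Let $n$ be the order of $g$.
By \cite[Lemma 12.1]{Bo92}, there is a lift whose $n$-th power is trivial if $n$ is odd, and multiplies $e^\alpha$ by $(-1)^{(\alpha|g^{n/2}\alpha)}$ if $n$ is even.
Pairing $\alpha$ with $\sum_{i=0}^{n-1}g^i\alpha=0$ and using $(\alpha|g^i\alpha)=(\alpha|g^{n-i}\alpha)$, we see that $(\alpha|g^{n/2}\alpha)$ is even.
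\end{proof}

\subsection{Heterotic families}\label{S:het}
A \emph{triple} $(C,L,\iota)$ consists of a pointed VOA $C$ with $C_1=0$, a non-degenerate even lattice $L$, and a surjective homomorphism $\iota:L^*\to A(C)$ with kernel $L$ such that
$$Q(\iota\lambda)\equiv-(\lambda|\lambda)/2\pmod\Z\qquad(\lambda\in L^*).$$
We write $C(\lambda)$ for $C(\iota\lambda)$.
An \emph{isomorphism} of triples is a pair of a VOA isomorphism $f:C\to C'$ and an isometry $\varphi:L\to L'$ with $\iota'\varphi=f_*\iota$.
A \emph{heterotic family in dimension $D=10-d$} is a triple such that $L$ has signature $(r,d)$ and $c+r=16+d$.
A family with $C=\C$ is called a \emph{Narain family}.

The origin of this definition is as follows.
Sixteen supercharges force the right-moving internal sector to consist of $d$ free superfields (\cite{BD}).
After removing the free fermions, one is left with a conformal field theory of central charge $(16+d,d)$.
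Decomposed with respect to a maximal abelian algebra of currents, its state space takes the form
\begin{equation}\label{E:state}
\bigoplus_{\lambda\in L^*}C(\lambda)\otimes\pi_{\lambda_+}\otimes\overline{\pi}_{\lambda_-}.
\end{equation}
Here $\lambda_\pm$ are the components of $\lambda$ for an orthogonal splitting of $L\otimes\R$ into definite subspaces, and the splittings are the moduli (cf.\ \cite{Mo,MR}).
The conditions on the modules of $C$ and on $\iota$ express unitarity and modular invariance.
This paragraph is only motivation; all proofs below concern triples.

Let $H\subset A(C)$ be an isotropic subgroup such that $C_H$ is a lattice VOA $V_K$, and set $L_H=\iota^{-1}(H)$.
Then $\iota$ induces an anti-isometry $L_H^*/L_H\to H^\perp/H=K^*/K$.
Hence $K\oplus L_H$ has an even unimodular overlattice of signature $(16+d,d)$.
At the points where $K$ is left-moving, the state space of this Narain family is
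$$\bigoplus_{\lambda\in L_H^*}\bigoplus_{a\in H}C(\iota\lambda+a)\otimes\pi_{\lambda_+}\otimes\overline{\pi}_{\lambda_-}.$$
The group $G=\hat H$ acts on it through the grading by $a$, and fixes the right-moving currents.
The fixed part is the part of \eqref{E:state} with $\lambda\in L_H^*$, and the other cosets in $L^*/L_H^*\cong G$ are the twisted sectors.
In this situation, we say that $(C,L,\iota)$ is a \emph{$G$-orbifold of the Narain family}.

\subsection{Borcherds products}
Let $M$ be an even lattice.
For a weakly holomorphic modular form $F=(F_\gamma)_{\gamma\in M^*/M}$ for the Weil representation of $M(-1)$, we write
$$F_\gamma(\tau)=\sum_{m\in-(\gamma|\gamma)/2+\Z}\mu(\gamma,m)\e(m\tau).$$

\begin{theorem}[{\cite[Theorem 13.3]{Bo98}, \cite{Bo00}}]\label{T:Bo}
Let $M$ have signature $(n,2)$ with $n\ge3$, and let $F$ have weight $1-n/2$ and integral coefficients.
Then there is a non-zero meromorphic modular form $\Psi$ of weight $\mu(0,0)/2$ for a subgroup of finite index in $O(M)$, with a multiplier of finite order.
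Its zeros and poles lie on the divisors $\alpha^\perp$, where $\alpha\in M^*$ is primitive of positive norm, and its order along $\alpha^\perp$ is $\sum_{j\ge1}\mu(j\alpha,-j^2(\alpha|\alpha)/2)$.
\end{theorem}

\begin{theorem}[{\cite{Re}, \cite[Section 3]{Bo95}}]\label{T:sing}
Let $M$ have signature $(n,2)$ with $n\ge3$.
A holomorphic modular form of weight $n/2-1$ for a subgroup of finite index in $O(M)$, with a multiplier of finite order, is singular.
That is, its Fourier expansion at any zero-dimensional cusp is supported on vectors of norm zero.
\end{theorem}

No splitting of $M$ is needed in Theorem \ref{T:sing}.
Indeed, the wave operator maps such a form to a cusp form of weight $n/2+1$.
This cusp form is orthogonal to itself, because the adjoint operator annihilates holomorphic forms.

\section{Cusps and holomorphic VOAs of central charge $24$}

For $s\in\{1,2\}$, we say that a triple $(C,M,\iota)$ has \emph{type $s$} if $k=24-c$ is positive and $M$ has signature $(k+s,s)$.
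In this section, we relate these triples to heterotic families and to automorphisms of $V_\Lambda$.

\subsection{Change of signature}
Fix a non-degenerate finite quadratic module $(A,Q)$.
Let $\mathcal{L}(r,d)$ be the set of isomorphism classes of pairs $(L,\iota)$, where $L$ is even of signature $(r,d)$ and $\iota$ induces an anti-isometry $L^*/L\to A$.
The group $O(A)$ acts on this set.
The shift of signature below is the one used for $D=6$ in \cite{FP}, and the description in (2) is due to Miranda and Morrison \cite{MM}.

\begin{lemma}\label{L:shift}
Let $r\ge0$ and $d\ge4$.
\begin{enumerate}[{\rm (1)}]
\item $\mathcal{L}(r,d)$ is non-empty if and only if $\mathcal{L}(r+4,d-4)$ is non-empty.
\item If $r\ge1$ and $d\ge5$, then there is an $O(A)$-equivariant bijection between these two sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Nikulin's existence criterion \cite[Theorem 1.10.1]{Ni} involves a signature $(r,d)$ only through $r+d$, $r-d$ modulo $8$, and the parity of $d$.

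(2) We may assume that the sets are non-empty.
Fix $(L,\iota)\in\mathcal{L}(r,d)$ and set $\hat L=\prod_pL\otimes\Z_p$.
The lattices in both sets have the same rank, determinant and discriminant form.
By \cite[Corollary 1.9.3 and Theorem 1.9.5]{Ni}, the completion of any pair in either set is isomorphic to $(\hat L,\iota)$, and the map $O(\hat L)\to O(A)$ is surjective.
Let $\widetilde O$ be its kernel and let $\A$ be the ring of finite ad\`eles.
By the Hasse--Minkowski theorem,
$$\mathcal{L}(r,d)=O(L\otimes\Q)\backslash O(L\otimes\A)/\widetilde O,$$
and $O(A)=O(\hat L)/\widetilde O$ acts by right multiplication.

Let $\theta$ be the homomorphism on $O(L\otimes\A)$ given by the determinant and the spinor norm at all primes.
Since $L$ is indefinite of rank at least $4$, strong approximation holds for its spin group, and $L\otimes\Q$ represents every non-zero rational number.
Hence $\theta$ identifies the double quotient with
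$$\theta(O(L\otimes\A))\big/\,\theta(\widetilde O)\cdot(\{\pm1\}\times\Q^\times/\Q^{\times2}).$$
This group, with its $O(A)$-action, depends only on $(\hat L,\iota)$.
The same description applies to the indefinite signature $(r+4,d-4)$.
\end{proof}

If $(r,d)$ is the signature of a heterotic family with $d\in\{5,6\}$, then $(r+4,d-4)=(k+s,s)$ with $s=d-4$.
Hence the VOA of a heterotic family in dimension $4$ (resp.\ $5$) occurs in a triple of type $2$ (resp.\ $1$).

\subsection{The VOA of a cusp}
Let $(C,M,\iota)$ be a triple of type $s$.
A \emph{cusp} is a primitive totally isotropic sublattice $I$ of $M^*$ of rank $s$.
Set $H=\iota(I)$ and $X=I^\perp\cap M^*$.
Then $H$ is isotropic and is generated by $s$ elements.

The lattice $M_H=M+I$ is even, and $I$ is primitive in $M_H^*$.
Hence $M_H\to\Hom(I,\Z)$ is surjective, so $I$ lies in a unimodular sublattice of $M_H$ of signature $(s,s)$.
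Its orthogonal complement $P$ in $M_H$ is positive-definite and even of rank $k$, and $X=I\oplus P^*$.
We identify $P^*$ with $X/I$.
It follows that $\iota(X)=H^\perp$ and that $\iota$ induces an anti-isometry
$$\kappa:P^*/P\to H^\perp/H.$$
By Proposition \ref{P:EMS} (3),
$$V(I)=\bigoplus_{x\in P^*/P}C_H(\kappa x)\otimes V_{P+x}$$
is a strongly regular holomorphic VOA of central charge $24$.
Set $\h=P\otimes\C\subset V(I)_1$.

A \emph{root} of the triple is a vector $\alpha\in M^*$ such that
$$(\alpha|\alpha)>0\quad\text{and}\quad C(\alpha)_{1-(\alpha|\alpha)/2}\neq0.$$
Roots have norm at most $2$.
We call $I$ a \emph{Leech cusp} if no root is orthogonal to $I$.

\begin{proposition}\label{P:Leech}
A cusp $I$ is a Leech cusp if and only if $V(I)\cong V_\Lambda$.
In this case, the natural action of $\hat H$ on $C_H$ extends to $V(I)=V_\Lambda$ so that the resulting subgroup $G\cong\hat H$ of $\Aut(V_\Lambda)$ satisfies
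$$P=\Lambda^G,\qquad C_H=V_{\Lambda_G},\qquad C=C_G.$$
\end{proposition}
\begin{proof}
For $x\in P^*$, the $\h$-weight space of weight $x$ in $V(I)$ is $C_H(\kappa x)\otimes\pi_x$.
The module $C_H(\kappa x)$ is the sum of the $C(\alpha)$, where $\alpha\in X$ lies over $x$.
Hence a non-zero weight occurs in $V(I)_1$ if and only if $X$ contains a root.
Thus $I$ is a Leech cusp if and only if $\h$ is central in $V(I)_1$.
Since $\h\neq0$, the first assertion follows from Proposition \ref{P:DM}.

Lift $\kappa$ to a homomorphism $\tilde\kappa:P^*\to H^\perp$, and let $P_0\subset P$ be its kernel.
Then
$$V(I)=\bigoplus_{a\in H}\ \bigoplus_{x\in P^*/P_0}C(\tilde\kappa x+a)\otimes V_{P_0+x}.$$
The summands are pairwise non-isomorphic simple currents of $C\otimes V_{P_0}$, so this is a grading of the VOA $V(I)$ by $H\times P^*/P_0$.
The grading by $H$ defines a faithful action of $G=\hat H$ which fixes $\h$ and extends the action on $C_H$.

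Assume that $I$ is a Leech cusp.
Then $V(I)_1=\h\oplus(C_H)_1$, and its $G$-fixed part is $\h$ because $C_1=0$.
Hence $\h=\Lambda^G\otimes\C$.
The commutant of $\h$ is $C_H=V_{\Lambda_G}$, and the $G$-fixed part of the latter is $C=C_G$.
Comparing the sets of $\h$-weights, we obtain $P^*=(\Lambda^G)^*$.
\end{proof}

\subsection{Triples from commuting pairs}
We now go in the opposite direction.
For cyclic groups, the following proposition is due to Lam \cite{La}.

\begin{proposition}\label{P:pointed}
Let $G$ be a finite abelian subgroup of $\Aut(V_\Lambda)$ generated by two elements $u,v$.
Then $C_G$ is pointed and $(C_G)_1=0$.
\end{proposition}
\begin{proof}
Set $K=\Lambda_G$ and $P=\Lambda^G$.
We have $(C_G)_1=(K\otimes\C)^G=0$, and $C_G$ is strongly regular by \cite{CM}.
Each of $u,v$ acts on $V_P$ as some $\sigma_x$ with $x\in P\otimes\Q$.
Such $\sigma_x$ commutes with $G$ and is trivial on $V_K$.
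Hence we may assume, without changing $C_G$, that $G$ is trivial on $V_P$.
Set $S=\{\sigma_x\mid x\in P^*\}\subset\Aut(V_\Lambda)$ and $\widetilde G=GS$.
Then $\widetilde G$ is finite abelian, $V_\Lambda^S=V_K\otimes V_P$, and
$$R:=V_\Lambda^{\widetilde G}=C_G\otimes V_P.$$
It suffices to show that $R$ is pointed.

For $y\in\widetilde G$, let $V_\Lambda[y]$ be the irreducible $y$-twisted module.
For $y\neq1$, its weights are positive by the explicit construction of twisted modules of lattice VOAs (see \cite{Le,MS}).
The group $\widetilde G$ acts projectively on $V_\Lambda[y]$.
By \cite{DRX}, every irreducible $R$-module is the multiplicity space of an irreducible projective representation $\xi$ of $\widetilde G$ in some $V_\Lambda[y]$, and its quantum dimension is $\dim\xi$.
In particular, $R$ satisfies the positivity condition.
By \cite{DJX}, the multiplicity space is a simple current if and only if $\dim\xi=1$.
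For an abelian group, all irreducible projective representations with a given cocycle have the same dimension.
Hence it is enough to find one simple current in each $V_\Lambda[y]$.

Suppose $y=u$.
On $V_\Lambda[u]$, up to scalars, $u$ acts as $\e(\pm L(0))$ and $\sigma_x\in S$ acts as $\e(-x_{(0)})$.
These operators commute with each other and with the action of $v$.
Thus $\dim\xi=1$.
The case $y=v$ is the same.
If $y\in S$, then $V_\Lambda[y]$ is obtained from $V_\Lambda$ by Li's $\Delta$-operator \cite{Li} for a $\widetilde G$-fixed vector.
Hence $\widetilde G$ acts on it linearly, and again $\dim\xi=1$.

Finally, the element $y$ attached to an irreducible $R$-module is determined by its monodromy with the simple currents contained in $V_\Lambda$.
So it is multiplicative under fusion.
Since $u$, $v$ and $S$ generate $\widetilde G$, every $V_\Lambda[y]$ contains a simple current.
\end{proof}

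\begin{lemma}\label{L:lattice}
Let $C$ be pointed with $C_1=0$ and $k=24-c\ge1$, and let $h_1,\dots,h_s\in A=A(C)$ generate an isotropic subgroup $H$.
Let $P$ be a positive-definite even lattice of rank $k$ with an anti-isometry $\kappa:P^*/P\to H^\perp/H$.
\begin{enumerate}[{\rm (1)}]
\item There is a triple $(C,M,\iota)$ of type $s$ with a cusp $I=\bigoplus_i\Z\rho_i$ such that $\iota\rho_i=h_i$ and $I$ induces the given $P$ and $\kappa$.
\item If $s=1$, then $(M,\iota,\rho_1)$ is unique up to isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $I$ be free on $\rho_1,\dots,\rho_s$, and let $I_0$ be the kernel of $\iota:I\to H$, $\rho_i\mapsto h_i$.
Set $J=\Hom(I_0,\Z)\subset\Hom(I,\Q)$ and $Y=I\oplus P^*\oplus J$.
Define $\iota$ on $P^*$ to be a lift of $\kappa$ to $H^\perp$.
Define $\iota$ on a basis of $J$ so that $b(\iota j,\iota i)\equiv-j(i)$ for $i\in I$.
Every character of $H$ comes from $J$, so $\iota:Y\to A$ is surjective.

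We put a rational bilinear form on $Y$.
Let $I$ be orthogonal to $I\oplus P^*$, keep the form of $P^*$, and set $(j|i)=j(i)$.
These values are compatible with $-Q\circ\iota$.
Hence the remaining Gram entries can be chosen so that $(y|y)/2\equiv-Q(\iota y)$ for all $y\in Y$.
Then $Y$ has signature $(k+s,s)$ and
$$|\det Y|=|H^\perp/H|^{-1}|H|^{-2}=|A|^{-1}.$$
The lattice $M=\ker\iota$ is even and is contained in $Y^*$.
Since $|\det M|=|A|=|\det Y^*|$, we have $M^*=Y$.

(2) Write $h=h_1$ and let $N$ be its order.
Fix a basis $x_1,\dots,x_k$ of $P^*$, representatives $a_i\in H^\perp$ of $\kappa x_i$, and $a\in A$ with $b(a,h)=-1/N$.
Let $(M,\iota,\rho)$ be any solution.
Then $z=N\rho$ is primitive in $M$.
Choose $\lambda_i\in X$ over $x_i$, and $\zeta\in M^*$ with $(\zeta|z)=1$.
Adding multiples of $\rho$, we may assume $\iota\lambda_i=a_i$.
Since $\iota\zeta-a\in H^\perp=\iota(X)$, we may also assume $\iota\zeta=a$.

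Now $\rho,\lambda_1,\dots,\lambda_k,\zeta$ is a basis of $M^*$.
All Gram entries are prescribed except for $(\zeta|\lambda_i)$ and $(\zeta|\zeta)/2$, which are prescribed modulo $\Z$.
Adding multiples of $z$ to $\lambda_i$ and to $\zeta$, we can move these numbers into $[0,1)$ without changing their images under $\iota$.
Thus the Gram matrix and $\iota$ are determined.
\end{proof}

\begin{proposition}\label{P:construct}
Let $G$ be a finite abelian subgroup of $\Aut(V_\Lambda)$ generated by $s\le2$ elements, with $\Lambda^G\neq0$.
Then $C_G$ occurs in a triple of type $s$ with a Leech cusp.
\end{proposition}
\begin{proof}
Set $K=\Lambda_G$ and $P=\Lambda^G$.
By Proposition \ref{P:pointed} and \cite{DM97}, the $G$-eigenspaces in $V_K$ form an isotropic subgroup $H$ of $A(C_G)$, generated by $s$ elements, and $(C_G)_H=V_K$.
The overlattice $\Lambda$ of $K\oplus P$ gives an anti-isometry $\kappa:P^*/P\to K^*/K=H^\perp/H$.
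Apply Lemma \ref{L:lattice} (1).
Both $V(I)$ and $V_\Lambda$ are the simple current extension of $V_K\otimes V_P$ defined by $\kappa$, so they are isomorphic over $V_K\otimes V_P$.
\end{proof}

\section{Completeness in four and more dimensions}

In this section, we show that every triple of type $1$ or $2$ has a Leech cusp, and derive the consequences.

\subsection{Existence of Leech cusps}
For a triple $(C,M,\iota)$ of type $s$, set
\begin{equation}\label{E:F}
F_\gamma=\eta^{-k}\chi_{\iota\gamma}=\eta^{-24}\cdot\eta^c\chi_{\iota\gamma}\qquad(\gamma\in M^*/M).
\end{equation}
By Proposition \ref{P:EMS} (2), $F$ has weight $-k/2$ for the Weil representation of $M(-1)$.
Its coefficients are non-negative integers, and
\begin{equation}\label{E:coef}
\mu(\gamma,m)=\dim C(\gamma)_{m+1}\quad(m<0),\qquad \mu(0,0)=k+\dim C_1=k.
\end{equation}
In particular, a vector $\alpha\in M^*$ of positive norm is a root if and only if $\mu(\alpha,-(\alpha|\alpha)/2)\neq0$.

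\begin{theorem}\label{T:cusp}
Let $(C,M,\iota)$ be a triple of type $2$.
Then every primitive isotropic vector $z\in M$ is contained in a Leech cusp.
\end{theorem}
\begin{proof}
Set $n=k+2$.
Then $F$ has weight $1-n/2$.
By Theorem \ref{T:Bo} and \eqref{E:coef}, its Borcherds product $\Psi$ is holomorphic of weight $k/2=n/2-1$, and $\Psi$ vanishes on $\alpha^\perp$ for every root $\alpha$.

Choose an isotropic $z'\in M\otimes\Q$ with $(z|z')=1$, and let $E$ be the orthogonal complement of $z$ and $z'$ in $M\otimes\Q$.
Let $\mathcal{C}$ be a component of the cone of vectors of negative norm in $E\otimes\R$.
We realize the symmetric domain as the tube $E\otimes\R+\sqrt{-1}\,\mathcal{C}$, by sending $Z$ to the line through $Z+z'-\frac12(Z|Z)z$.
Then $\Psi$ has an absolutely convergent expansion
$$\Psi_z(Z)=\sum_\lambda a(\lambda)\e(-(\lambda|Z)),$$
where $\lambda$ runs over a lattice in $E$.
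By the Koecher principle and Theorem \ref{T:sing}, only isotropic vectors in the closure of $\mathcal{C}$ occur.

The function $\Psi_z$ is not constant.
Otherwise $\Psi$ would be a multiple of $(z|\cdot)^{-k/2}$ on the affine cone over the domain, and a subgroup of finite index in $O(M)$ would preserve $\Q z$.
This is impossible, since such a subgroup contains non-trivial Eichler transformations attached to $z'$.
Hence $a(w)\neq0$ for some non-zero isotropic vector $w\in E$.

For $\lambda$ in the closure of $\mathcal{C}$, we have $(\lambda|w)\le0$, with equality only if $\lambda$ is a non-negative multiple of $w$.
By dominated convergence,
\begin{equation}\label{E:limit}
\lim_{t\to\infty}\Psi_z(Z+\sqrt{-1}\,tw)=f(-(w|Z)),\qquad f(\tau)=\sum_{x\ge0}a(xw)\e(x\tau).
\end{equation}
The function $f$ on the upper half-plane is non-zero.

We claim that $I=M^*\cap(\Q z+\Q w)$ is a Leech cusp.
Suppose that a root $\alpha$ is orthogonal to $I$.
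Then $\alpha=\alpha_0+\beta z$, where $\beta\in\Q$ and $\alpha_0\in E$ has positive norm and is orthogonal to $w$.
The divisor $\alpha^\perp$ is defined by $(\alpha_0|Z)=-\beta$.
Choose $y\in\mathcal{C}$ with $(\alpha_0|y)=0$ and $(w|y)=-1$.
For every $\tau$ in the upper half-plane and every $t\ge0$, the point
$$-\frac{\beta}{(\alpha_0|\alpha_0)}\alpha_0+\tau y+\sqrt{-1}\,tw$$
lies on $\alpha^\perp$.
Hence $f(\tau)=0$ by \eqref{E:limit}, which is a contradiction.
\end{proof}

\begin{corollary}\label{C:cusp}
Every triple of type $1$ or $2$ has a Leech cusp.
\end{corollary}
\begin{proof}
For type $2$, the lattice $M$ is indefinite of rank $k+4\ge5$, so it contains a primitive isotropic vector by Meyer's theorem.
For type $1$, apply Theorem \ref{T:cusp} to $M\oplus U$ and a primitive isotropic $z\in U$.
The resulting cusp has the form $\Z z\oplus\Z\rho$ with $\rho\in M^*$.
A root in $M^*$ is also a root for $M\oplus U$ and is orthogonal to $z$.
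Hence it is not orthogonal to $\rho$.
\end{proof}

\subsection{Main theorem for $D\ge4$}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $(C,L,\iota)$ be a heterotic family in dimension $D\ge4$.
Set $s=2$ if $D=4$, and $s=1$ otherwise.
Adding copies of $U$ to $L$ if $D>5$, and using Lemma \ref{L:shift} (1), we see that $C$ occurs in a triple of type $s$.
This triple has a Leech cusp by Corollary \ref{C:cusp}.
By Proposition \ref{P:Leech}, there are an isotropic subgroup $H\subset A(C)$ generated by $s$ elements and a subgroup $G\cong\hat H$ of $\Aut(V_\Lambda)$ with $C_H\cong V_{\Lambda_G}$ and $C\cong C_G$.
The subgroup $H$ exhibits the original family as a $G$-orbifold of the Narain family, as explained in Section \ref{S:het}.

The converse follows from Proposition \ref{P:construct} with $s=2$, and Lemma \ref{L:shift} (1) with $(r,d)=(k-2,6)$.

It remains to prove finiteness.
There are finitely many possibilities for the image $\bar G$ of $G$ in $\Co$.
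Fix $\bar G$, set $K=\Lambda_G$, and let $G'$ be the image of $G$ in $\Aut(V_K)$.
The group $T_0=G'\cap T_K$ is contained in $T_K^{\bar G}$, which is finite since $K^{\bar G}=0$.
Given $T_0$, the group $G'/T_0$ is a complement to the torus $T_K/T_0$ in a fixed extension of $\bar G$.
Such complements fall into finitely many conjugacy classes, because $H^1(\bar G,T_K/T_0)$ is finite.
Hence there are finitely many VOAs $C_G=V_K^{G'}$.
For each of them, the signature and determinant of $L$ are fixed, so there are finitely many pairs $(L,\iota)$.
\end{proof}

The same argument gives a statement about VOAs alone, which extends H\"ohn's description of the commutants in central charge $24$.

\begin{corollary}
Let $C$ be a pointed VOA with $C_1=0$ and central charge $c<24$.
If $A(C)$ is generated by at most $27-c$ (resp.\ $25-c$) elements, then $C\cong C_G$ for a finite abelian subgroup $G$ of $\Aut(V_\Lambda)$ generated by two elements (resp.\ one element).
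\end{corollary}
\begin{proof}
By Proposition \ref{P:EMS} (1) and \cite[Corollary 1.10.2]{Ni}, $C$ occurs in a triple of type $2$ (resp.\ $1$).
Apply Corollary \ref{C:cusp} and Proposition \ref{P:Leech}.
\end{proof}

\subsection{The possible ranks}
Recall that $g\in\Co$ has \emph{Frame shape} $\prod_t t^{b_t}$ if its characteristic polynomial is $\prod_t(x^t-1)^{b_t}$.
Then $\rank\Lambda^g=\sum_tb_t$.
There are $42$ conjugacy classes with $\rank\Lambda^g\ge4$, and each is determined by its Frame shape (\cite{Ko,GV,PV}).
They are listed in Table \ref{Tab:42}.

\begin{table}[ht]
\caption{Classes of $\Co$ with $k=\rank\Lambda^g\ge4$}\label{Tab:42}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{12.2cm}|}
\hline
$k$& Frame shapes\\ \hline\hline
$24$& $1^{24}$\\ \hline
$16$& $1^82^8$\\ \hline
$12$& $2^{12}$, $1^63^6$\\ \hline
$10$& $1^42^24^4$\\ \hline
$8$& $1^{-8}2^{16}$, $3^8$, $1^82^{-8}4^8$, $2^44^4$, $1^45^4$, $1^22^23^26^2$\\ \hline
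$6$& $1^{-3}3^9$, $1^{-4}2^64^4$, $4^6$, $1^42^13^{-4}6^5$, $1^52^{-4}3^16^4$, $1^{-4}2^53^46^1$, $2^36^3$, $1^37^3$, $1^22^14^18^2$\\ \hline
$4$& $2^{-4}4^8$, $1^{-1}5^5$, $1^{-2}2^43^{-2}6^4$, $1^{-1}2^{-1}3^36^3$, $6^4$, $1^42^{-2}4^{-2}8^4$, $1^{-2}2^34^18^2$, $2^44^{-4}8^4$, $4^28^2$, $1^33^{-2}9^3$, $1^22^15^{-2}10^3$, $1^32^{-2}5^110^2$, $1^{-2}2^35^210^1$, $2^210^2$, $1^211^2$, $1^22^{-2}3^24^26^{-2}12^2$, $1^12^23^14^{-2}12^2$, $1^23^{-2}4^16^212^1$, $1^{-2}2^23^24^112^1$, $2^14^16^112^1$, $1^12^17^114^1$, $1^13^15^115^1$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{L:even}
Let $\bar G$ be an abelian subgroup of $\Co$ generated by two elements.
Then $\rank\Lambda_{\bar G}$ is even and is different from $2$, $4$, $6$ and $10$.
\end{lemma}
\begin{proof}
The group $\Co$ is perfect with trivial Schur multiplier (\cite{Atlas}), so its action on $\Lambda\otimes\R$ lifts to $\mathrm{Spin}(24)$.
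Hence the flat bundle on the $2$-torus whose holonomies are the two generators has $w_1=w_2=0$.
Let $x,y$ be a basis of the first cohomology of the torus with coefficients in $\Z/2$.
The bundle is a sum of trivial line bundles, flat complex line bundles, and $m_1$, $m_2$, $m_3$ copies of the real line bundles with classes $x$, $y$, $x+y$.
Flat complex line bundles on a torus are topologically trivial, and $x^2=y^2=0$.
So the total Stiefel--Whitney class is
$$(1+m_1x)(1+m_2y)(1+m_3(x+y)).$$
From $w_1=0$ we obtain $m_1\equiv m_2\equiv m_3\pmod2$, and then $w_2=m_1xy$.
Thus all $m_i$ are even, and so is $\rank\Lambda_{\bar G}$.

If $\rank\Lambda_{\bar G}\le10$, then every non-trivial element of $\bar G$ has Frame shape $1^82^8$ by Table \ref{Tab:42}.
Hence $|\bar G|\in\{1,2,4\}$.
Averaging traces gives $\rank\Lambda_{\bar G}=0$, $8$ and $12$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rank}]
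By Theorem \ref{T:main}, $c=\rank\Lambda_G$, and $c\le26-D\le22$.
Hence Lemma \ref{L:even} gives the first assertion.
The values $k=24-c=4,6,8,10,12,16,24$ occur in Table \ref{Tab:42}, and $k=2$ occurs for the Frame shape $1^123^1$.
By Proposition \ref{P:construct} and Lemma \ref{L:shift} (1), all these values are realized for $D=4$, and those with $k\ge4$ are realized for $D=5$.
\end{proof}

\section{Classification in five dimensions}

In this section, we attach a conjugacy class of $\Co$ to a Leech cusp of a triple of type $1$.
We prove that the class determines the triple and, for $k\ge4$, does not depend on the cusp.

\subsection{The conjugacy class of a Leech cusp}
Let $(C,M,\iota)$ be a triple of type $1$, let $I=\Z\rho$ be a Leech cusp, and let $N$ be the order of $\iota\rho$.
The group $G$ of Proposition \ref{P:Leech} has a generator acting on $C(j\rho)$ as $\e(j/N)$.
Its action on $V(I)_1\cong\Lambda\otimes\C$ defines a conjugacy class $g(\rho)$ of $\Co$.
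For $g\in g(\rho)$, Proposition \ref{P:Leech} and Lemma \ref{L:lift} give
\begin{equation}\label{E:inv}
k=\rank\Lambda^g,\qquad N=|g|,\qquad |A(C)|=|H|^2|H^\perp/H|=N^2\det\Lambda^g.
\end{equation}

\begin{proposition}\label{P:marked}
The assignment $(C,M,\iota,\rho)\mapsto g(\rho)$ is a bijection from the isomorphism classes of triples of type $1$ with a generator of a Leech cusp to the conjugacy classes of $g\in\Co$ with $\Lambda^g\neq0$.
\end{proposition}
\begin{proof}
Given $g$, apply the construction in Proposition \ref{P:construct} to a lift $\hat g$ of finite order.
As the generator of $H$, take the $\e(1/|g|)$-eigenspace of $\hat g$ in $V_{\Lambda_g}$.
Then $g\in g(\rho)$, so the map is surjective.

Suppose that $(C,M,\iota,\rho)$ and $(C',M',\iota',\rho')$ have the same class.
Identify both $V(\Z\rho)$ and $V(\Z\rho')$ with $V_\Lambda$ so that the two generators induce the same $g\in\Co$.
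Set $K=\Lambda_g$.
Then $C_H=V_K=C'_{H'}$ and $P=\Lambda^g=P'$.
On $V_K$, the generators are two lifts of $g|_K$.
By Lemma \ref{L:lift}, they are conjugate under some $\sigma_x$ with $x\in K\otimes\C$.
This automorphism extends to $V_\Lambda$ and fixes $\h$.
After changing one identification by it, the generators agree on $V_K$.

Comparing their eigenspaces, we obtain $C=C'$ and $\iota\rho=\iota'\rho'$.
Comparing the $\h$-weight spaces of $V_\Lambda$, we obtain $\kappa=\kappa'$.
Lemma \ref{L:lattice} (2) now gives the required isomorphism.
\end{proof}

\subsection{Reflections and the Weyl vector}

\begin{lemma}\label{L:refl}
Let $\alpha$ be a root of a triple $(C,M,\iota)$.
Then the reflection $s_\alpha$ is the lattice part of an automorphism of the triple.
\end{lemma}
\begin{proof}
Let $m$ be the order of $\iota\alpha$.
For $\lambda\in M^*$, let $\lambda_\alpha$ be its orthogonal projection to $\Q\alpha$.
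Apply Proposition \ref{P:EMS} (3) to $C\otimes V_{\Z m\alpha}$ and the isotropic subgroup generated by $(\iota\alpha,\alpha)$.
We obtain a strongly regular VOA $B$ and $B$-modules $B^\lambda$:
$$B=\bigoplus_{j\in\Z}C(j\alpha)\otimes\pi_{j\alpha},\qquad B^\lambda=\bigoplus_{j\in\Z}C(\lambda+j\alpha)\otimes\pi_{\lambda_\alpha+j\alpha}.$$
Since $\alpha$ is a root, $B_1$ contains vectors $x$ and $y$ of charges $\alpha$ and $-\alpha$ which pair non-trivially under the invariant form.
The charge zero part of $B_1$ is $\C\alpha$, because $C_1=0$.
By invariance of the form, $[x,y]$ is a non-zero multiple of $\alpha$.
Thus, after rescaling, $x$ and $y$ belong to an $\mathfrak{sl}_2$-triple.

The operator $\vartheta=\exp(x_{(0)})\exp(-y_{(0)})\exp(x_{(0)})$ is an automorphism of $B$ sending $\alpha$ to $-\alpha$.
Hence it preserves the commutant $C$ of $\alpha$.
The same formula defines an operator on $B^\lambda$ which is compatible with $\vartheta$ and reverses charges.
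Therefore $-\lambda_\alpha=\lambda_\alpha+j\alpha$ for some $j\in\Z$, so that $s_\alpha\lambda=\lambda+j\alpha\in M^*$.
On the vacuum spaces of the Heisenberg algebra, this operator gives an isomorphism $C(\lambda)\to C(s_\alpha\lambda)$ compatible with $\vartheta|_C$.
Hence $(\vartheta|_C,s_\alpha)$ is an automorphism of the triple.
\end{proof}

Let the triple have type $1$, and fix a component $\mathcal{C}$ of the cone of vectors of negative norm in $M\otimes\R$.
The walls $\alpha^\perp$ of the roots are locally finite in $\mathcal{C}$, and divide it into \emph{chambers}.
By Lemma \ref{L:refl}, the reflections in the roots permute the walls.
So the group that they generate is transitive on the chambers.

Borcherds \cite[Section 10]{Bo98} attaches to the form $F$ in \eqref{E:F} and each chamber $W$ a \emph{Weyl vector} $v(W)\in M\otimes\R$.
It is the linear form giving the theta lift of $F$ on $W$, so it depends only on $F$ and $W$.
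We use the following special case of his formula.

\begin{theorem}[{\cite[Theorem 10.4]{Bo98}}]\label{T:Weyl}
Let $\rho\in M^*$ be a primitive isotropic vector in the closure of $W$, let $N$ be its order modulo $M$, and set $z=N\rho$.
Assume that no root is orthogonal to $z$, and that
\begin{equation}\label{E:E2}
E_2(\tau)\sum_{\lambda\in(z^\perp\cap M^*)/\Z z}\e((\lambda|\lambda)\tau/2)F_\lambda(\tau)
\end{equation}
has constant term zero, where $E_2(\tau)=1-24\e(\tau)-\cdots$ is the Eisenstein series of weight $2$.
Then
$$v(W)=\frac14\sum_{j=0}^{N-1}\mu(j\rho,0)B_2(j/N)\,z,\qquad B_2(x)=x^2-x+\frac16.$$
\end{theorem}

For $g\in\Co$ with Frame shape $\prod_tt^{b_t}$, set $\epsilon(g)=\frac1{24}\sum_tb_t/t$.

\begin{lemma}\label{L:Weyl}
Let $\rho$ generate a Leech cusp and lie in the closure of $\mathcal{C}$.
Then $\rho$ lies in the closure of a chamber $W$, and $v(W)=\epsilon(g)N\rho$ for $g\in g(\rho)$.
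\end{lemma}
\begin{proof}
Every root satisfies $(\alpha|\alpha)\le2$ and $|(\alpha|z)|\ge1$.
Hence the walls avoid a horoball at $z$, which proves the first assertion.
The sum in \eqref{E:E2} is the character $\e(-\tau)+24+\cdots$ of $V(\Z\rho)\cong V_\Lambda$.
So the constant term of \eqref{E:E2} is zero.

The coefficient $\mu(j\rho,0)=\dim C(j\rho)_1+k\delta_{j,0}$ is the multiplicity of $\e(j/N)$ as an eigenvalue of $g$.
Since $\sum_{i=0}^{t-1}B_2(i/t)=1/(6t)$, we have
$$\sum_{j=0}^{N-1}\mu(j\rho,0)B_2(j/N)=\sum_t\frac{b_t}{6t},$$
and the lemma follows from Theorem \ref{T:Weyl}.
\end{proof}

The Weyl vector can vanish.
The next lemma deals with this case.

\begin{lemma}\label{L:eleven}
A class $g$ in Table \ref{Tab:42} with $\epsilon(g)=0$ is determined among such classes by $k=\rank\Lambda^g$ and $|g|^2\det\Lambda^g$.
\end{lemma}
\begin{proof}
Set $K=\Lambda_g$ and $\delta(g)=\det(1-g|_K)=\prod_tt^{b_t}$.
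The classes with $\epsilon(g)=0$ are the following eleven:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$k$& Frame shape& $\delta(g)$& $k$& Frame shape& $\delta(g)$\\ \hline\hline
$8$& $1^{-8}2^{16}$& $2^{16}$& $4$& $1^{-1}5^5$& $5^5$\\ \hline
$6$& $1^{-3}3^9$& $3^9$& $4$& $1^{-2}2^35^210^1$& $2^45^3$\\ \hline
$6$& $1^{-4}2^64^4$& $2^{14}$& $4$& $1^{-2}2^23^24^112^1$& $2^63^3$\\ \hline
$6$& $1^{-4}2^53^46^1$& $2^63^5$& $4$& $1^{-2}2^43^{-2}6^4$& $2^83^2$\\ \hline
$4$& $2^{-4}4^8$& $2^{12}$& $4$& $1^{-1}2^{-1}3^36^3$& $2^23^6$\\ \hline
$4$& $1^{-2}2^34^18^2$& $2^{11}$& & &\\ \hline
\end{tabular}
\end{center}
Since $\Lambda$ is unimodular, $\det K=\det\Lambda^g$ and $(1-g)K^*=(1-g)\Lambda\subset K$.
The index
$$[K:(1-g)K^*]=\delta(g)/\det\Lambda^g$$
is the square of an integer, namely of the defect dimension in the construction of the twisted module (\cite{Le}).
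Hence $|g|^2\det\Lambda^g$ has the same prime divisors as $|g|$, and agrees with $\delta(g)$ modulo squares.
Together with $k$, these data separate all the classes except the last two.

Those two classes both have order $6$.
If they had the same $\det\Lambda^g$, then it would divide $\gcd(2^83^2,2^23^6)=36$.
But the fourth power of the Hermite constant in rank $4$ is $4$, so a lattice of rank $4$ and minimum at least $4$ has determinant at least $4^4/4=64$.
\end{proof}

\begin{proposition}\label{P:indep}
For a triple of type $1$ with $k\ge4$, the class $g(\rho)$ is the same for all generators $\rho$ of Leech cusps.
\end{proposition}
\begin{proof}
The class $g(-\rho)$ is inverse to $g(\rho)$.
It has the same Frame shape, and so the two classes are equal.
Hence it suffices to compare generators $\rho_1,\rho_2$ in the closure of $\mathcal{C}$.
Automorphisms of the triple preserve the classes.
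By Lemma \ref{L:refl}, we may therefore assume that $\rho_1$ and $\rho_2$ lie in the closure of the same chamber $W$.
Let $g_i\in g(\rho_i)$.
By Lemma \ref{L:Weyl},
$$\epsilon(g_1)|g_1|\rho_1=v(W)=\epsilon(g_2)|g_2|\rho_2.$$
If $v(W)\neq0$, then $\rho_1=\rho_2$.
If $v(W)=0$, then $\epsilon(g_1)=\epsilon(g_2)=0$, and $g_1$ is conjugate to $g_2$ by \eqref{E:inv} and Lemma \ref{L:eleven}.
\end{proof}

\subsection{Main theorem for $D=5$}

\begin{proof}[Proof of Theorem \ref{T:five}]
By Corollary \ref{C:rank}, a five-dimensional family has $r\ge1$, that is, $k=r+3\ge4$.
For fixed $C$, the isomorphism classes of such families are the orbits of $\Aut(C)$ on $\mathcal{L}(r,5)$.
The isomorphism classes of triples of type $1$ are the orbits of $\Aut(C)$ on $\mathcal{L}(r+4,1)$.
By Lemma \ref{L:shift} (2), there is a bijection between five-dimensional families and triples of type $1$ with $k\ge4$, which preserves $C$.

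Each such triple has a Leech cusp by Corollary \ref{C:cusp}, and a well-defined conjugacy class by Proposition \ref{P:indep}.
By Proposition \ref{P:marked}, the class determines the triple, and every class in Table \ref{Tab:42} occurs.
The descriptions of $C$ and $r$ follow from Proposition \ref{P:Leech} and \eqref{E:inv}.
\end{proof}

\begin{remark}
For $D=3$, the change of signature leads to a lattice of signature $(k+3,3)$, to which Theorem \ref{T:Bo} does not apply.
We make no claim about $D\le3$.
\end{remark}

\end{document}
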